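# A short proof of the subordination theorem for $p$-energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Yang determined when a non-local $p$-form, on a space carrying a local $p$-energy, is a regular $p$-energy, and found the scale function in its Poincaré and cutoff energy inequalities. We give a short, self-contained proof of the full theorem. The non-local energy is comparable to an integral of Peetre's $K$-functional against one measure on $(0,\infty)$. Regularity then follows from dominated convergence, with no cutoff Sobolev inequality. As a complement, we show that a local cutoff Sobolev inequality implies the non-local one with the same cutoff function.

## 1. The theorem

We use the setting of [Y]. Fix $1<p<\infty$. Let $(X,d)$ be an unbounded metric space whose balls are relatively compact, and let $m$ be a Radon measure with full support. Write $V(x,r)=m(B(x,r))$, $\lambda B(x,r)=B(x,\lambda r)$, $u_B$ for the mean of $u$ over $B$, and $\|\cdot\|$ for the norm of $L^p=L^p(X,m)$. We assume volume doubling: $V(x,2r)\le CV(x,r)$.

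A *scale function* is a homeomorphism $\Phi$ of $[0,\infty)$ such that, for some $C,\beta_1,\beta_2>0$,
$$C^{-1}(R/r)^{\beta_1}\le \Phi(R)/\Phi(r)\le C(R/r)^{\beta_2}\qquad(0<r\le R).\tag{1}$$
Fix two scale functions $\Psi$ and $\Upsilon$.

A *$p$-energy* $(\mathcal E,\mathcal F)$ consists of a dense subspace $\mathcal F\subset L^p$ and a seminorm $\mathcal E^{1/p}$ on $\mathcal F$ with the following properties.

- *Closedness:* $\mathcal F$ is complete in the norm $(\mathcal E+\|\cdot\|^p)^{1/p}$.
- *Markov property:* if $f\in\mathcal F$ and $\eta$ is $1$-Lipschitz with $\eta(0)=0$, then $\eta\circ f\in\mathcal F$ and $\mathcal E(\eta\circ f)\le\mathcal E(f)$.
- *Clarkson's inequality:* $\mathcal E(f+g)+\mathcal E(f-g)\le2\big(\mathcal E(f)^{1/(p-1)}+\mathcal E(g)^{1/(p-1)}\big)^{p-1}$ if $p\ge2$, and the reverse inequality holds if $p\le2$.

It is *regular* if $\mathcal F\cap C_c(X)$ is dense in $\mathcal F$ and uniformly dense in $C_c(X)$. It is *strongly local* if $\mathcal E(f+g)=\mathcal E(f)+\mathcal E(g)$ whenever $f,g$ have compact support and $g$ is constant near $\operatorname{supp}f$.

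**The local energy.** Fix a strongly local regular $p$-energy $(\mathcal E,\mathcal F)$ and put $\mathcal C=\mathcal F\cap C_c(X)$. The hypotheses are stated in terms of its energy measures $\Gamma(f)$, constructed in [Sa, Theorem 2.4]. We use only three of their properties, valid for all Borel sets $U$:

- $\Gamma(f)(X)=\mathcal E(f)$;
- $f\mapsto\Gamma(f)(U)^{1/p}$ is a seminorm on $\mathcal F$;
- *locality:* if $f,g\in\mathcal C$ and $f-g$ is constant on $U$, then $\Gamma(f)(U)=\Gamma(g)(U)$.

Let $\sigma\ge1$ and $A>1$ be constants. A *cutoff* for a ball $B$ is a function $\phi$ with $0\le\phi\le1$, $\phi=1$ near $\overline B$, and $\operatorname{supp}\phi\subset AB$. The hypotheses are that, for some $C>0$ and $\delta\in(0,1)$, the following hold for every ball $B=B(x_0,r)$.

**(PI)** For all $f\in\mathcal F$, $\ \int_B|f-f_B|^p\,dm\le C\Psi(r)\,\Gamma(f)(\sigma B)$.

**(CE)** There is a cutoff $\phi\in\mathcal F$ for $B$ such that, for all $x,y\in X$ and $s>0$,
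$$|\phi(x)-\phi(y)|\le C\Big(\frac{d(x,y)}r\wedge1\Big)^\delta,\qquad \Gamma(\phi)(B(x,s))\le C\Big(\frac sr\wedge1\Big)^\delta\frac{V(x,s)}{\Psi(s\wedge r)}.$$

**The non-local form.** Let $K$ be a symmetric measurable kernel with
$$K(x,y)\asymp\frac1{V(x,d(x,y))\,\Upsilon(d(x,y))}\qquad(x\ne y).$$
Put
$$\Gamma^J(u)(U)=\iint_{U\times X}|u(x)-u(y)|^pK\,dm\,dm,\qquad \mathcal E^J_U(u)=\iint_{U\times U}|u(x)-u(y)|^pK\,dm\,dm.$$
Let $\mathcal E^J=\mathcal E^J_X$ and $\mathcal F^J=\{u\in L^p:\mathcal E^J(u)<\infty\}$.

**Theorem 1** (Yang [Y, Theorem 2.9]). *Assume (PI) and (CE). The following are equivalent.*

- **(a)** *$(\mathcal E^J,\mathcal F^J)$ is a regular $p$-energy.*
- **(b)** *$\mathcal F^J$ contains a non-constant function.*
- **(c)** *$\sum_{n\ge0}\Psi(2^{-n})/\Upsilon(2^{-n})<\infty$.*

*If they hold, then*
$$\Xi(0)=0,\qquad \Xi(r)=\Psi(r)\Big/\int_0^r\frac{d\Psi(s)}{\Upsilon(s)}\quad(r>0)$$
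*defines a scale function, and:*

- **(d)** *There are $C,\Lambda\geq 1$ such that $\int_B|u-u_B|^p\,dm\le C\,\Xi(r)\,\mathcal E^J_{\Lambda B}(u)$ for every ball $B$ of radius $r$ and every $u\in L^p_{\rm loc}$.*
- **(e)** *The cutoffs in (CE) belong to $\mathcal F^J$. They satisfy (CE) with $\Gamma^J,\Xi$ in place of $\Gamma,\Psi$, for suitable $C$ and $\delta$.*

The chain condition, a standing assumption in [Y], is not needed. Except in the proof of (e), we use only the following consequence of (CE).

**(Cap)** Every ball $B$ of radius $r$ has a cutoff $\phi\in\mathcal C$ with $\mathcal E(\phi)\le C\,m(B)/\Psi(r)$.

Indeed, $\Gamma(\phi)(X\setminus AB)=0$ by locality, so it suffices to take $B(x,s)=AB$ in (CE).

## 2. Previous work and what is new

**Previous proofs.** For $p=2$, results of this kind were first obtained through subordination and heat kernel estimates; see the introduction of [Y]. The only proof of the full theorem that we know is Yang's. It obtains (d), (e) and (b)$\Rightarrow$(c) in [Y, §4], with auxiliary results from other papers. Its longest part is (c)$\Rightarrow$(a), which has three stages:

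1. The inequalities (d) and (e) imply a non-local cutoff Sobolev inequality [Y, §7]. This follows Anttila [A], who introduced the cutoff energy condition.
2. That inequality self-improves [Y, §5].
3. The improved inequality gives a localization lemma and a non-local partition of unity, and these give regularity [Y, §6]. This follows Cao, Grigor'yan, Hu and Liu [CGHL].

Murugan [M, §2.1] has a shorter argument for a related identification of the domain. He builds a non-local partition of unity from a capacity bound, estimates the short and long jumps of a discrete convolution separately, and concludes by lower semicontinuity. His result is stated for $p=2$ and for a capacity bound at the kernel's own scale $\Upsilon$. Theorem 1 supplies only the scale $\Xi$, which can be much smaller.

**What is new.**

- We replace all three stages by one application of dominated convergence (Step 2 below). The argument needs no non-local capacity or cutoff estimate, no non-local partition of unity and no weak compactness. It is independent of (d) and (e).
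- One measure $\nu$, analogous to the Lévy measure of a subordinator, represents both $\mathcal E^J$ and $1/\Xi$. Each of (d) and (e) is then the $\nu$-integral of a single-scale estimate. The scaling of $\Xi$ follows from a change of variables.
- Section 5, which is not needed for Theorem 1, transfers the cutoff Sobolev inequality directly. In [Y] this implication passes through Moser iteration and boundary Hölder regularity.

**What is borrowed.** Lemmas 2 and 3 are versions of standard covering and discrete convolution estimates; compare [Sh] and [Y, §4]. Steps 1 and 3 streamline the arguments of [Y, §4]. In particular, (8) is essentially [Y, Proposition 4.5]; see also [BPY]. The comparison of a $K$-functional with a modulus of smoothness is classical, and appears for metric spaces in [GKS] and for the Vicsek set in [BC]. Step 2 is modelled on the density theorem for real interpolation spaces [BL, Theorem 3.4.2]. We prove everything we need from these sources.

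Yang's equivalences among cutoff conditions [Y, Theorems 2.1 and 2.2] are separate results, which we neither use nor reprove.

## 3. Three lemmas

Implicit constants depend only on $p$ and the constants in the hypotheses. Put $U_t=\{x:d(x,U)<t\}$.

A *$t$-cover* is the family of balls of radius $t$ centred at the points of a maximal $t$-separated set. These balls cover $X$. By doubling, only finitely many of them meet a given bounded set, and their dilates by any fixed factor have bounded overlap. Also, balls of comparable radii that intersect have comparable measures.

For $u\in L^p_{\rm loc}$ define
$$D_tu(x)=\frac1{V(x,t)}\int_{B(x,t)}|u(x)-u(y)|^p\,dm(y),\qquad \omega_t(u;U)=\int_UD_tu\,dm,$$
and $\omega_t(u)=\omega_t(u;X)$.

Let $\nu$ be the atomless measure on $(0,\infty)$ with $\nu((t,\infty))=1/\Upsilon(t)$, and put
$$\theta_r(t)=1\wedge\frac{\Psi(t)}{\Psi(r)},\qquad W(r)=\int_0^\infty\theta_r\,d\nu\ \ge\ \frac1{\Upsilon(r)}.$$
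By (1), we can fix $L=2^k$ such that $\Psi(Lt)\ge2\Psi(t)$ and $\Upsilon(Lt)\ge2\Upsilon(t)$ for all $t$. Then
$$\nu((t,Lt))\ge\tfrac12\,\nu((t,\infty)).\tag{2}$$

**Lemma 1.** *(i) For Borel $U$, $R>0$ and fixed $\lambda\ge1$,*
$$\Gamma^J(u)(U)\asymp\int_0^\infty\omega_t(u;U)\,\nu(dt),\qquad \int_0^R\omega_{\lambda t}(u;U)\,\nu(dt)\lesssim\mathcal E^J_{U_{\lambda R}}(u).\tag{3}$$
*(ii) If (c) fails, then $W\equiv\infty$. If (c) holds, then $W=1/\Xi$ is finite and $\Xi$ is a scale function.*

*Proof.* (i) Let $\ell=d(x,y)>0$. By Tonelli's theorem, the weight given to $|u(x)-u(y)|^p$ in $\int_0^RD_{\lambda t}u(x)\,\nu(dt)$ is
$$\int_{\{\ell/\lambda<t<R\}}\frac{\nu(dt)}{V(x,\lambda t)}\le\frac{1_{\{\ell<\lambda R\}}}{V(x,\ell)\,\Upsilon(\ell/\lambda)}\lesssim1_{\{\ell<\lambda R\}}K(x,y).$$
This also holds for $R=\infty$. When $\lambda=1$ and $R=\infty$, the weight is at least $\nu((\ell,L\ell))/V(x,L\ell)\gtrsim K(x,y)$, by (2).

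(ii) Since $\Psi(t\wedge r)=\int_0^r1_{\{s<t\}}\,d\Psi(s)$, Tonelli's theorem and the substitution $\Psi(s)=a\Psi(r)$ give
$$W(r)=\frac1{\Psi(r)}\int_0^r\frac{d\Psi(s)}{\Upsilon(s)}=\int_0^1\frac{da}{\Phi_a(r)},\qquad \Phi_a=\Upsilon\circ\Psi^{-1}\circ(a\Psi).$$
By the choice of $L$, we have $\int_{r/L}^rd\Psi/\Upsilon\asymp\Psi(r)/\Upsilon(r)$. The intervals $(2^{-n}/L,2^{-n}]$, $n\ge0$, cover $(0,1]$ with overlap at most $k$. So, for each $r$, $W(r)<\infty$ if and only if (c) holds.

Assume (c). The first formula shows that $W=1/\Xi$ and that $W$ is continuous. Inverses and compositions of scale functions are scale functions, and $a\Psi$ has the same constants in (1) as $\Psi$. Hence the $\Phi_a$ satisfy (1) with constants independent of $a$. By the second formula, $\Xi$ is strictly increasing and satisfies (1). Finally, (1) forces $\Xi(0+)=0$ and $\Xi(\infty)=\infty$. ∎

**Lemma 2.** *Assume (PI). For $u\in L^p$, $v\in\mathcal F$ and Borel $U$,*
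$$\omega_t(u)\lesssim\|u\|^p,\qquad \omega_t(v;U)\lesssim\Psi(t)\,\Gamma(v)(U_{3\sigma t}).\tag{4}$$

*Proof.* The first bound follows from $|u(x)-u(y)|^p\lesssim|u(x)|^p+|u(y)|^p$ and $\int_{B(y,t)}V(x,t)^{-1}dm(x)\lesssim1$.

Let $Q$ be a ball of radius $t$. For $x\in Q$ we have $B(x,t)\subset2Q$ and $V(x,t)\asymp m(2Q)$. Therefore
$$\omega_t(v;Q)\lesssim\int_{2Q}|v-v_{2Q}|^p\,dm\lesssim\Psi(t)\,\Gamma(v)(2\sigma Q).\tag{5}$$
Sum over the balls $Q$ of a $t$-cover that meet $U$. For these, $2\sigma Q\subset U_{3\sigma t}$. ∎

**Lemma 3.** *Assume (Cap). Let $u\in L^p$ have bounded support, and let $t>0$. There is $v\in\mathcal C$ such that*
$$|u(x)-v(y)|^p\lesssim D_tu(x)\qquad\text{whenever }d(x,y)\le t/2,\tag{6}$$
*and, for every Borel set $U$,*
$$\int_U|u-v|^p\,dm+\Psi(t)\,\Gamma(v)(U)\lesssim\omega_t(u;U_t).\tag{7}$$

*Proof.* Let $B_1,B_2,\dots$ be a $\frac t{4A}$-cover, and let $\phi_i$ be the cutoff for $B_i$ given by (Cap). Write $j\sim i$ if $AB_j$ meets $AB_i$. For each $i$ there are boundedly many such $j$. Put
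$$\psi_i=1\wedge\sum_{j\le i}\phi_j-1\wedge\sum_{j<i}\phi_j.$$
Then $0\le\psi_i\le\phi_i$, and $\sum_i\psi_i=1$ by telescoping. Restricting both sums to $j\sim i$ does not change $\psi_i$: on $AB_i$ the omitted terms vanish, and off $AB_i$ both differences are zero. So the Markov property gives $\psi_i\in\mathcal C$ and
$$\mathcal E(\psi_i)\lesssim\sum_{j\sim i}\mathcal E(\phi_j)\lesssim m(B_i)/\Psi(t).$$

Let $v=\sum_ju_{B_j}\psi_j$. The sum is finite, so $v\in\mathcal C$. If $y\in AB_j$ and $d(x,y)\le t/2$, then $B_j\subset B(x,t)$, and Jensen's inequality gives
$$|u(x)-u_{B_j}|^p\lesssim D_tu(x).\tag{$*$}$$
Since $v(y)$ is a convex combination of such $u_{B_j}$, this proves (6). Taking $y=x$ bounds the first term of (7).

On $B_i$ we have $v=u_{B_i}+\sum_{j\sim i}(u_{B_j}-u_{B_i})\psi_j$. Also, $(*)$ applies when $x\in B_i$ and $j\sim i$, with any $y\in AB_i\cap AB_j$. By locality, the seminorm property and Jensen's inequality,
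$$\Psi(t)\,\Gamma(v)(B_i)\lesssim\sum_{j\sim i}m(B_i)\,|u_{B_i}-u_{B_j}|^p\le\sum_{j\sim i}\int_{B_i}|u-u_{B_j}|^p\,dm\lesssim\omega_t(u;B_i).$$
Sum over the $B_i$ that meet $U$. They lie in $U_t$. ∎

## 4. Proof of Theorem 1

The implication (a)$\Rightarrow$(b) is immediate, since $\mathcal F^J$ is then dense in $L^p$.

### Step 1. The implications (b)$\Rightarrow$(c) and (c)$\Rightarrow$(d)

Let $B$ have radius $r$, let $u\in L^p_{\rm loc}$, and put $\Lambda=\sigma+2L$. We claim that, for $0<t<Lr$,
$$\theta_r(t)\int_B|u-u_B|^p\,dm\lesssim\omega_t\big(u;(\sigma+L)B\big).\tag{8}$$
Both sides depend only on $u|_{\Lambda B}$, so we may assume that $u$ has bounded support. Take $v$ from Lemma 3. By (PI),
$$\int_B|u-u_B|^p\,dm\le2^p\int_B|u-v_B|^p\,dm\lesssim\int_B|u-v|^p\,dm+\Psi(r)\,\Gamma(v)(\sigma B).$$
Since $\theta_r(t)\le1$ and $\theta_r(t)\Psi(r)\le\Psi(t)$, the claim follows from (7).

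As $\theta_r=1$ on $(r,\infty)$, (2) gives $\int_0^{Lr}\theta_r\,d\nu\ge W(r)/2$. Integrating (8) and using (3), we obtain
$$W(r)\int_B|u-u_B|^p\,dm\lesssim\mathcal E^J_{\Lambda B}(u),$$
with the convention $\infty\cdot0=0$. If (c) holds, this is (d). If (c) fails, then $W\equiv\infty$. Every $u\in\mathcal F^J$ is then a.e. constant on every ball, so (b) fails.

### Step 2. The implication (c)$\Rightarrow$(a)

The operator $u\mapsto u(x)-u(y)$ from $L^p$ to $L^p(K\,dm\,dm)$, with domain $\mathcal F^J$, is closed, as one sees by passing to a.e. convergent subsequences. Hence $\mathcal F^J$ is complete. Clarkson's inequality is inherited from $L^p(K\,dm\,dm)$, and the Markov property holds pointwise in the integrand.

For $v\in\mathcal F$, (4) gives $\omega_t(v)\lesssim\theta_1(t)\big(\|v\|^p+\Psi(1)\mathcal E(v)\big)$. Since $W(1)<\infty$, (3) shows that $\mathcal F\subset\mathcal F^J$. So $\mathcal F^J$ is dense in $L^p$, and $\mathcal F^J\cap C_c(X)\supset\mathcal C$ is uniformly dense in $C_c(X)$.

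It remains to show that $\mathcal C$ is dense in $\mathcal F^J$. We use the following form of the $K$-functional:
$$N_t(u)=\inf_{v\in\mathcal C}\big\{\|u-v\|^p+\Psi(t)\,\mathcal E(v)\big\}.$$
It satisfies
$$N_t(u)\asymp\omega_t(u)\qquad(u\in L^p,\ t>0).\tag{9}$$
Indeed, $\omega_t(u)\lesssim\omega_t(u-v)+\omega_t(v)$, so (4) gives $\omega_t(u)\lesssim N_t(u)$. For $u$ of bounded support, the converse is (7) with $U=X$. It extends to all $u\in L^p$ because $N_t^{1/p}$ and $\omega_t^{1/p}$ are seminorms bounded by a multiple of $\|\cdot\|$, hence continuous.

Fix $u\in\mathcal F^J$ and put
$$M(t)=N_t(u)+\Psi(t\wedge1).$$
By the definition of $N_t$, the function $M$ is non-decreasing and $M/\Psi$ is non-increasing. By (9) and (3),
$$\int M\,d\nu\lesssim\mathcal E^J(u)+\Psi(1)W(1)<\infty.$$
Monotonicity then gives $M(\tau)\le\Upsilon(\tau)\int M\,d\nu\to0$ as $\tau\downarrow0$.

Since $M(\tau)>N_\tau(u)$, we can choose $v_\tau\in\mathcal C$ with
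$$\|u-v_\tau\|^p+\Psi(\tau)\,\mathcal E(v_\tau)\le M(\tau).$$
In particular, $v_\tau\to u$ in $L^p$. For $t\ge\tau$, (4) gives $\omega_t(u-v_\tau)\lesssim M(\tau)$. For $t\le\tau$, (4) and (9) give
$$\omega_t(u-v_\tau)\lesssim\omega_t(u)+\Psi(t)\,\mathcal E(v_\tau)\lesssim M(t)+\Psi(t)\frac{M(\tau)}{\Psi(\tau)}\le2M(t).$$
Hence, by (3) and dominated convergence with majorant $M$,
$$\mathcal E^J(u-v_\tau)\lesssim\int_0^\infty M(t\wedge\tau)\,\nu(dt)\longrightarrow0\qquad(\tau\downarrow0).$$
This proves (a).

### Step 3. The implication (c)$\Rightarrow$(e)

Condition (CE) remains true when $\delta$ is decreased. So we may assume that $\delta$ is smaller than the exponent $\beta_1$ of $\Upsilon$ in (1).

Let $\phi$ be the cutoff given by (CE) for a ball of radius $r$. Then $\phi\in\mathcal F\subset\mathcal F^J$, and the Hölder bound is unchanged. Fix $x\in X$ and $s>0$, and put $\rho=s\wedge r$.

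For $t\le\rho$, (4) and the energy bound in (CE) give
$$\omega_t(\phi;B(x,s))\lesssim\Psi(t)\,\Gamma(\phi)(B(x,4\sigma s))\lesssim\theta_\rho(t)\,(\rho/r)^\delta\,V(x,s).$$
For $t>\rho$, the Hölder bound gives
$$\omega_t(\phi;B(x,s))\lesssim\big((t/r)\wedge1\big)^{p\delta}\,V(x,s)\le(t/r)^\delta\,V(x,s).$$
Moreover, since $\delta<\beta_1$,
$$\int_\rho^\infty t^\delta\,\nu(dt)\le\sum_{n\ge0}\frac{(2^{n+1}\rho)^\delta}{\Upsilon(2^n\rho)}\lesssim\frac{\rho^\delta}{\Upsilon(\rho)}\le\rho^\delta\,W(\rho).$$
Integrating against $\nu$ and using (3), we obtain
$$\Gamma^J(\phi)(B(x,s))\lesssim(\rho/r)^\delta\,V(x,s)\,W(\rho)=\Big(\frac sr\wedge1\Big)^\delta\frac{V(x,s)}{\Xi(s\wedge r)}.$$
This proves (e) and completes the proof of Theorem 1. ∎

## 5. Complement: the cutoff Sobolev inequality

The abstract of [Y] states the result in terms of cutoff Sobolev inequalities. The same lemmas give this version directly. Consider the following hypothesis.

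**(CS)** Every ball $B=B(x_0,r)$ has a cutoff $\phi\in\mathcal F$, not necessarily continuous, such that
$$\int_{AB}|g|^p\,d\Gamma(\phi)\le C\,\Gamma(g)(AB)+\frac C{\Psi(r)}\int_{AB}|g|^p\,dm\qquad(g\in\mathcal C).$$

**Theorem 2.** *Assume (PI) and (CS). Then (a), (b) and (c) are equivalent. If they hold, then (d) holds, and the same cutoffs $\phi$ belong to $\mathcal F^J$ and satisfy, with $B'=(A+2)B$,*
$$\int_{B'}|f|^p\,d\Gamma^J(\phi)\lesssim\mathcal E^J_{B'}(f)+\frac1{\Xi(r)}\int_{B'}|f|^p\,dm\qquad(f\in L^p_{\rm loc}).\tag{10}$$

Since $\phi$ is unchanged, each of Yang's weak, continuous and Hölder versions of the local inequality implies its non-local counterpart.

*Proof.* We first show that $\phi$ is a limit in $\mathcal F$ of cutoffs for $B$ that lie in $\mathcal C$. This is trivial if $\phi$ is continuous.

In general, approximating Urysohn functions uniformly by elements of $\mathcal C$ and truncating gives cutoffs $\chi_1,\chi_2\in\mathcal C$ for $B$ with $\chi_1\le\phi\le\chi_2$ a.e. Choose $g_n\in\mathcal C$ converging to $\phi$ in $\mathcal F$. The cutoffs $(g_n\vee\chi_1)\wedge\chi_2$ converge to $\phi$ in $L^p$. They are bounded in $\mathcal F$, by the Markov property for $|\cdot|$. Clarkson's inequality makes $\mathcal F$ uniformly convex, hence reflexive. By Mazur's lemma, convex combinations of these cutoffs converge to $\phi$ in $\mathcal F$.

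Locality now gives $\Gamma(\phi)(X\setminus AB)=0$. Taking $g\in\mathcal C$ equal to $1$ on $AB$ in (CS) yields $\mathcal E(\phi)\lesssim m(B)/\Psi(r)$, and the approximation then gives (Cap). So Steps 1 and 2 apply, and only (10) remains.

We may assume that $f=0$ outside $B'$. Put $\lambda=6\sigma$. Let $t<r/\lambda$, and take $v$ from Lemma 3 for the function $f$ at scale $\lambda t$. If $Q$ is a ball of radius $t$, then (6) gives
$$|f(x)|^p\lesssim D_{\lambda t}f(x)+\inf_{2\sigma Q}|v|^p\qquad(x\in Q).$$
Multiply by $D_t\phi(x)$, which is at most $1$, and integrate over $Q$. By (5),
$$\int_Q|f|^pD_t\phi\,dm\lesssim\omega_{\lambda t}(f;Q)+\Psi(t)\int_{2\sigma Q}|v|^p\,d\Gamma(\phi).$$

The function $D_t\phi$ vanishes a.e. outside $(AB)_t$. Sum over the balls of a $t$-cover that meet this set; they lie in $(A+1)B$. Then apply (CS) to $v$, followed by (7) with $U=AB$:
$$\begin{aligned}
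\int_X|f|^pD_t\phi\,dm&\lesssim\omega_{\lambda t}(f;(A+1)B)+\Psi(t)\,\Gamma(v)(AB)+\theta_r(t)\int_{AB}|v|^p\,dm\\
&\lesssim\omega_{\lambda t}(f;(A+1)B)+\theta_r(t)\,\|f\|^p.
\end{aligned}$$

For $t\ge r/\lambda$ we have $D_t\phi\le1\lesssim\theta_r(t)$, so $\int_X|f|^pD_t\phi\,dm\lesssim\theta_r(t)\|f\|^p$. Integrating these two bounds against $\nu$ and applying both parts of (3), with $R=r/\lambda$, gives (10). ∎
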